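\documentclass[reqno,10pt]{amsart}

\usepackage{amssymb,mathtools,mathrsfs,enumitem}
\usepackage{tikz-cd}
\usepackage[hidelinks]{hyperref}

\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\toda}[1]{\langle #1\rangle}
\newcommand{\cc}{\mathrm{cc}}
\newcommand{\ff}{\mathrm{ff}}
\newcommand{\fc}{\mathrm{fc}}
\newcommand{\cf}{\mathrm{cf}}
\newcommand{\ShS}{\mathrm{SS}}
\newcommand{\inc}{\mathrm{in}}
\newcommand{\Def}[1]{\textbf{\boldmath #1}}
\newcommand{\smat}[1]{\left[\begin{smallmatrix}#1\end{smallmatrix}\right]}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Fib}{Fib}
\DeclareMathOperator{\add}{add}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
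\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Higher order Toda brackets in $n$-angulated categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $k\geq 1$ we define Toda brackets of $k(n-2)+2$ morphisms in a
pre-$n$-angulated category, and we prove that the iterated cofiber, the iterated
fiber and two mixed constructions give the same set. The case $k=1$ is a theorem
of Frankland, Martensen and Thaule. The octahedral axiom is not assumed, so the
result is new for $n=3$ as well: higher Toda brackets are self-dual in every
pretriangulated category. We also show that whether a bracket contains zero
depends only on the underlying additive category. For a cluster tilting
subcategory, we identify the new brackets, with an explicit sign, with the higher
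Toda brackets of the ambient triangulated category.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Geiss, Keller and Oppermann \cite{GKO} axiomatized the structure carried by an
$(n-2)$-cluster tilting subcategory of a triangulated category which is stable
under the $(n-2)$-fold shift. They called it an $n$-angulation; for $n=3$ it is a
triangulation. There are further examples which are not constructed from an
ambient triangulated category \cite{BJT}. Dropping the analogue of the octahedral
axiom leaves the notion of a pre-$n$-angulated category. This is now known to be
strictly weaker. Chen, Ivanov, Liu, Lu, Sosnilo and Zhang \cite{CILLSZ} found
pretriangulated categories which are not triangulated, and examples with $n>3$
appear in \cite{HHZ,DM}.

In a triangulated category one has Toda brackets \cite{Toda} of every length
$m\geq 3$, through the work of Cohen \cite{Cohen}, Shipley \cite{Shipley} and
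Sagave \cite{Sagave}. Christensen and Frankland \cite[Section~5]{CF} used the
octahedral axiom to prove that their recursive descriptions agree up to sign, and
deduced that the brackets are self-dual. In a pre-$n$-angulated category,
Frankland, Martensen and Thaule \cite{FMT} defined brackets of exactly $n$
morphisms. Their main theorem says that the iterated cofiber, iterated fiber and
fiber-cofiber versions agree. In the cluster tilting situation they identified
this bracket with the $n$-fold bracket of the ambient category, which Jasso and
Muro \cite[Section~4.1]{JM} had used to characterize $n$-angles. The ambient
category also provides brackets of lengths $2n-2$, $3n-4$, and so on, with values
in the subcategory. To our knowledge these have had no $n$-angulated counterpart.

\subsection*{Organization and main results}
We extend both the main theorem and the comparison theorem of \cite{FMT} from
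length $n$ to all lengths $m=k(n-2)+2$. We call $k$ the order of the bracket.

Section~\ref{sec:prelim} recalls the case $k=1$, on which we build.
Section~\ref{sec:def} gives four recursive definitions of a bracket of order $k$.
Our main result (Theorem~\ref{thm:main}) is that in every pre-$n$-angulated
category $\C$, and for every complex $X_1\to\dots\to X_{m+1}$, these define the
same subset of $\C(\Sigma^kX_1,X_{m+1})$:
\[
\toda{f_m,\dots,f_1}_{\cc}=\toda{f_m,\dots,f_1}_{\fc}
=\toda{f_m,\dots,f_1}_{\cf}=\toda{f_m,\dots,f_1}_{\ff}.
\]
The proof in \cite{FMT} compares cosets of one subgroup, but higher order
brackets need not be cosets. The proof in \cite{CF} needs the octahedral axiom.
Instead, in Section~\ref{sec:stair} we describe the brackets by filtered
complexes whose graded pieces have $n$ terms, which we call staircases. The main
theorem is deduced in Section~\ref{sec:main}.

In Section~\ref{sec:vanishing} we prove that a bracket contains zero exactly when
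the complex is homotopy equivalent to a staircase (Theorem~\ref{thm:vanishing}).
This condition involves neither $\Sigma$ nor the $n$-angles.
Section~\ref{sec:examples} exhibits a bracket which is not a coset and, for each
$n$, non-empty brackets of arbitrarily high order which do not contain zero.

Section~\ref{sec:compare} treats cluster tilting subcategories. There our bracket
is $(-1)^{\binom{m-2}{2}}$ times the Shipley--Sagave bracket
(Theorem~\ref{thm:compare}). Hence these ambient brackets are determined by the
$n$-angulation alone. We also obtain the self-duality theorem of \cite{CF}
without the octahedral axiom (Corollary~\ref{cor:pretri}).

\section{Preliminaries}\label{sec:prelim}

Fix $n\geq 3$ and put $d=n-2$. Let $\C$ be a pre-$n$-angulated category with
automorphism $\Sigma$, as in \cite[Definition~2.3]{FMT}. Idempotents need not
split. We use that every morphism occurs in an $n$-angle in any prescribed
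position, and that a commutative square on the first morphisms of two $n$-angles
extends to a morphism of $n$-angles (axiom (N3)). We also use that $\C(C,-)$ and
$\C(-,C)$ send $n$-angles to long exact sequences \cite[Proposition~2.5]{GKO}.

The opposite category is pre-$n$-angulated, with automorphism $\Sigma^{-1}$ and
with the $n$-angles of $\C$ read backwards. The word ``dual'' refers to this
structure.

\subsection*{Complexes}
Complexes are bounded, have terms in $\C$, and have a differential $\partial$
which raises degree. Their homotopy category $\K$ is triangulated, as it is for
any additive category. We describe morphisms between direct sums by their effect
on elements. For a chain map $g\colon E\to E'$, put
\begin{align*}
\Cone(g)^i&=E^{i+1}\oplus E'^{\,i}, & \partial(x,y)&=(-\partial x,\ gx+\partial y),\\
\Fib(g)^i&=E^{i}\oplus E'^{\,i-1}, & \partial(x,y)&=(\partial x,\ gx-\partial y).
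\end{align*}
We write $E^{[a,b]}$ for the part of $E$ in degrees $a,\dots,b$.

A \Def{cochain} of degree $p$ is a morphism $c\colon E^p\to J$ in $\C$. Its
coboundary $c\partial$ has degree $p-1$. Cocycles modulo coboundaries form the
group $[E,J]^p=\K(E,J[-p])$. A triangle $A\to B\to C\to A[1]$ in $\K$ gives exact
sequences
\[
[A,J]^{p+1}\to[C,J]^p\to[B,J]^p\to[A,J]^p\to[C,J]^{p-1}.
\]
Dually, we speak of \Def{chains} $J\to E^p$, cycles and boundaries.

Let $\K^{\geq a}$, $\K^{\leq b}$ and $\K^{[a,b]}$ consist of the complexes
homotopy equivalent to one concentrated in the indicated degrees. These classes,
familiar from weight structures \cite{Bondarko}, are closed under extensions. On
each of them, $[-,J]^p$ vanishes for $p$ outside the indicated range. We use the
following fact without further comment.

\begin{lemma}
If $a<b$, then $\K^{\geq a}\cap\K^{\leq b}=\K^{[a,b]}$.
\end{lemma}

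\begin{proof}
Let $E\in\K^{\geq a}$ be concentrated in $[i,b]$ with $i<a$. The cocycle
$1_{E^i}$ is a coboundary, say $h\partial^i=1$. Then $E$ is homotopy equivalent to
\[
E^{i+1}\xrightarrow{\smat{h\\ \partial}}E^i\oplus E^{i+2}
\xrightarrow{\smat{0&\partial}}E^{i+3}\to\cdots,
\]
since over the idempotent completion the two differ by contractible summands. The
new complex is concentrated in $[i+1,b]$. Repeat until $i=a$.
\end{proof}

An \Def{$n$-angle in degrees $[j,j+d+1]$} is a pair $(Y,w)$, where $Y$ is a
complex concentrated in these degrees and
$Y^j\xrightarrow{\partial}\cdots\xrightarrow{\partial}Y^{j+d+1}\xrightarrow{w}\Sigma Y^j$
is an $n$-angle.

\subsection*{Toda brackets of length \texorpdfstring{$n$}{n}}
Let $G$ be concentrated in $[j,j+d+1]$ and let
$\chi\colon G^{j+d+1}\to\Sigma J$ be a cocycle. The differentials of $G$, followed
by $\chi$, are $n$ composable morphisms. We write $\toda{\chi,G}$ for their
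bracket, and use the same notation later for longer complexes. Let
$e\colon G^j\to J$. According to \cite[Definition~3.1]{FMT}:
\begin{itemize}
\item $\Sigma e\in\toda{\chi,G}_{\cc}$ if there are an $n$-angle $(Y,w)$ and a
chain map $\varphi\colon Y\to G$ which is the identity in degrees $j$ and $j+1$,
such that $\chi\varphi=(\Sigma e)w$;
\item $\Sigma e\in\toda{\chi,G}_{\ff}$ if there is a commutative diagram
\begin{equation}\label{eq:ff}
\begin{tikzcd}[column sep=1.5em]
G^j\ar[r]\ar[d,"e"]&G^{j+1}\ar[r]\ar[d]&\cdots\ar[r]&G^{j+d}\ar[r]\ar[d]
&G^{j+d+1}\ar[r,"\chi"]\ar[d,equal]&\Sigma J\ar[d,equal]\\
J\ar[r,"v"]&W^{j+1}\ar[r]&\cdots\ar[r]&W^{j+d}\ar[r]&G^{j+d+1}\ar[r,"\chi"]&\Sigma J
\end{tikzcd}
\end{equation}
whose lower row is an $n$-angle.
\end{itemize}
We will not need the shape of the diagram defining the third bracket
$\toda{\chi,G}_{\fc}$.

\begin{theorem}[{\cite[Proposition~4.8 and Theorem~4.9]{FMT}}]\label{thm:FMT}
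The sets $\toda{\chi,G}_{\cc}$, $\toda{\chi,G}_{\fc}$ and $\toda{\chi,G}_{\ff}$
are equal. They form one coset of
$\chi\circ\C(\Sigma G^j,G^{j+d+1})+\C(\Sigma G^{j+1},\Sigma J)\circ\Sigma\partial^j$.
\end{theorem}

In particular, membership of $\Sigma e$ depends only on the class
$[e]\in[G,J]^j$. We put
\[
\Phi_G(\chi)=\{[e]\mid\Sigma e\in\toda{\chi,G}\}\subseteq[G,J]^j .
\]

\begin{lemma}\label{lem:extend}
Let $[e]\in\Phi_G(\chi)$, and let $(Y,w)$ be any $n$-angle in degrees
$[j,j+d+1]$. Every pair $\alpha^j\colon Y^j\to G^j$,
$\alpha^{j+1}\colon Y^{j+1}\to G^{j+1}$ with
$\partial\alpha^j=\alpha^{j+1}\partial$ extends to a chain map
$\alpha\colon Y\to G$ with $\chi\alpha=\Sigma(e\alpha^j)w$.
\end{lemma}

\begin{proof}
Use (N3) to map $(Y,w)$ to an $n$-angle exhibiting
$\Sigma e\in\toda{\chi,G}_{\cc}$, and compose with $\varphi$.
\end{proof}

\begin{lemma}\label{lem:nat}
Let $g\colon G\to G'$ be a chain map of complexes concentrated in $[j,j+d+1]$.
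Let $\chi\in[G',\Sigma J]^{j+d+1}$ and $\epsilon\in[G',J]^j$.
\begin{enumerate}
\item If $\Fib(g)\in\K^{\leq j+d+1}$ and $\epsilon\in\Phi_{G'}(\chi)$, then
$g^*\epsilon\in\Phi_G(g^*\chi)$.
\item If $\Cone(g)\in\K^{\geq j+1}$ and $g^*\epsilon\in\Phi_G(g^*\chi)$, then
$\epsilon\in\Phi_{G'}(\chi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take any $[e']\in\Phi_{G'}(\chi)$ and $[e]\in\Phi_G(\chi g)$, the latter
exhibited by $(Y,w)$ and $\varphi\colon Y\to G$. Lemma~\ref{lem:extend} gives
$\alpha\colon Y\to G'$ which agrees with $g\varphi$ in degrees $j,j+1$ and
satisfies $\chi\alpha=\Sigma(e'g)w$. Use exactness of the $n$-angle to build a
nullhomotopy of $\alpha-g\varphi$ one degree at a time. In the top degree this
gives $\alpha-g\varphi=\partial h_0+hw$ for some
$h\colon\Sigma G^j\to G'^{\,j+d+1}$. Thus $(\Sigma(e'g-e)-\chi h)w=0$, and so
\[
g^*[e']-[e]=[\Sigma^{-1}(\chi h)].
\]

(1) Take $[e']=\epsilon$. By hypothesis $g$ is surjective on classes of cycles of
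top degree, so $h=gh_1+\partial h_2$. Then $\chi h=\chi gh_1$ lies in the
indeterminacy of $\toda{\chi g,G}$.

(2) Take $[e]=g^*\epsilon$. By hypothesis $g^*$ is bijective in degree $j$, for
all coefficient objects. Hence $h=h_1\Sigma g+h_2\Sigma\partial$ and
$[e']-\epsilon=[\Sigma^{-1}(\chi h_1)]$, where $\chi h_1$ lies in the
indeterminacy of $\toda{\chi,G'}$.
\end{proof}

It follows that $\Phi$ is invariant under homotopy equivalence. So $\Phi_G$ is
defined for all $G\in\K^{[j,j+d+1]}$, and Lemma~\ref{lem:nat} holds in that
generality.

\section{Higher order Toda brackets in pre-\texorpdfstring{$n$}{n}-angulated categories}
\label{sec:def}

Higher brackets in a triangulated category are computed by replacing two terms of
a complex by one cone. An $n$-angle can likewise be used to shorten a complex by
one term, at the price of changing $d$ of the remaining terms.

\begin{definition}\label{def:reduction}
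Let $E$ be concentrated in $[a,b]$, where $b-a\geq d+2$.
\begin{itemize}
\item A \Def{cofiber reduction} of $E$ consists of an $n$-angle $(Y,w)$ in
degrees $[a,a+d+1]$ and a chain map $\varphi\colon Y\to E$ which is the identity
in degrees $a$ and $a+1$. The reduced complex is the subcomplex
\[
E'=\bigl(Y^{a+2}\to Y^{a+3}\oplus E^{a+2}\to\cdots\to Y^{a+d+1}\oplus E^{a+d}
\to E^{a+d+1}\to\cdots\to E^b\bigr)
\]
of $\Cone(\varphi)$, in degrees $[a+1,b]$. Let $\pi\colon E'\to Y[1]$ be the
projection. Let $\iota\colon E\to E'$ be $\partial_Y$ in degree $a+1$ and the
inclusion in higher degrees.
\item A \Def{fiber reduction} of $E$ consists of an $n$-angle $(Z,w)$ in degrees
$[r,b]$, where $r=b-d-1$, and a chain map $\gamma\colon E\to Z$ which is the
identity in degrees $b-1$ and $b$. The reduced complex is the quotient
\[
E'=\bigl(E^a\to\cdots\to E^r\to E^{r+1}\oplus Z^r\to\cdots\to
E^{b-2}\oplus Z^{b-3}\to Z^{b-2}\bigr)
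\]
of $\Fib(\gamma)$, in degrees $[a,b-1]$. Let $\nu\colon Z[-1]\to E'$ be induced
by the inclusion. Let $\rho\colon E'\to E$ be $\partial_Z$ in degree $b-1$ and the
projection in lower degrees.
\end{itemize}
For $d=1$ there are no direct sum terms in these formulas.
\end{definition}

Only a contractible complex has been discarded. So in $\K$ the complex $E'$, with
its two maps, is isomorphic to $\Cone(\varphi)$, respectively $\Fib(\gamma)$,
with the inclusion and the projection. Complexes of this shape also occur in the
higher octahedral axiom of \cite{BT}, but we do not ask that they be $n$-angles.
Reductions need not exist.

From now on let $k\geq1$ and $m=kd+2$, and let
\begin{equation}\label{eq:X}
X=\bigl(X_1\xrightarrow{f_1}X_2\xrightarrow{f_2}\cdots\xrightarrow{f_m}X_{m+1}\bigr)
\end{equation}
be a complex, with $X_i$ in degree $i$. The assumption $f_{i+1}f_i=0$ is already
necessary for the case $k=1$ of our theorem \cite[Example~4.11]{FMT}.

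\begin{definition}\label{def:brackets}
We define four subsets of $\C(\Sigma^kX_1,X_{m+1})$. For $k=1$, each is the set
in Theorem~\ref{thm:FMT}. For $k\geq2$, put $E_0=X^{[1,m]}$.
\begin{itemize}
\item The \Def{iterated cofiber Toda bracket} $\toda{f_m,\dots,f_1}_{\cc}$
consists of all $\psi$ for which there are successive cofiber reductions
$E_0\to E_1\to\dots\to E_d$ and an element $\psi'\in\toda{f_m,E_d}_{\cc}$ such
that
\[
\begin{tikzcd}[column sep=5em]
\Sigma^{k-1}E_1^{d+1}\ar[r,"\Sigma^{k-1}(w\pi)"]\ar[d,"\Sigma^{k-1}\iota"']
&\Sigma^kX_1\ar[d,"\psi"]\\
\Sigma^{k-1}E_d^{d+1}\ar[r,"\psi'"]&X_{m+1}
\end{tikzcd}
\]
commutes. Here $w$ and $\pi$ belong to the first reduction, and $\iota$ is the
composite $E_1\to E_d$.
\item The \Def{fiber-cofiber Toda bracket} $\toda{f_m,\dots,f_1}_{\fc}$ is the
union of the sets $\Sigma\toda{\lambda\rho,E_d}_{\fc}$ over all successive fiber
reductions $E_d\to\dots\to E_1\to E_0$ and all cocycles
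\[
\lambda\colon E_1^{m-d}\to\Sigma^{-1}X_{m+1}\qquad\text{with}\qquad
\Sigma(\lambda\nu)w=f_m .
\]
Here $w$ and $\nu$ belong to the first reduction, and $\rho$ is the composite
$E_d\to E_1$.
\item The \Def{iterated fiber Toda bracket} $\toda{f_m,\dots,f_1}_{\ff}$ and the
\Def{cofiber-fiber Toda bracket} $\toda{f_m,\dots,f_1}_{\cf}$ are the respective
duals. That is, we form the two brackets above in $\C^{\mathrm{op}}$, which gives
subsets of $\C(X_1,\Sigma^{-k}X_{m+1})$, and apply $\Sigma^k$.
\end{itemize}
\end{definition}

\begin{remark}
Let $n=3$. The first recursion takes a triangle
$X_1\to X_2\to Y\xrightarrow{w}\Sigma X_1$, extends $f_2$ to
$\varphi\colon Y\to X_3$, and asks that
$\psi\circ\Sigma^{k-1}w\in\toda{f_m,\dots,f_3,\varphi}_{\cc}$. The second is a
desuspended form of the recursion by Toda families in \cite[Section~5]{CF}.
\end{remark}

\section{Staircases}\label{sec:stair}

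Repeated reductions exhibit a complex as an iterated extension of complexes with
$n$ terms, all but one of which come from $n$-angles. By allowing arbitrary
complexes with $n$ terms, we get a notion which does not favor either end.

\begin{definition}
A \Def{staircase of type $[a,b]$} is a complex $S$ with subcomplexes
\[
0=F_{a-1}\subseteq F_a\subseteq\dots\subseteq F_{b-d-1}=S,
\]
each degreewise a direct summand of the next, whose \Def{steps}
$G_j=F_j/F_{j-1}$ lie in $\K^{[j,j+d+1]}$.
\end{definition}

Note that $F_j\in\K^{\leq j+d+1}$ and $S/F_j\in\K^{\geq j+1}$. We borrow the next
term from the theory of Massey products \cite{May}.

\begin{definition}
Let $l\geq1$, $q\geq a$ and $p=q+ld+1\leq b$. A \Def{defining system} on $S$
consists of a cocycle $e_0\colon S^q\to J$ and cochains
$c_s\colon S^{q+sd+1}\to\Sigma^sJ$ for $1\leq s\leq l$, where $c_l$ is a cocycle.
Writing $e_s=-c_s\partial$ for $s\geq1$, we require the following for
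$0\leq s<l$ and $j=q+sd$:
\begin{enumerate}[label=(D\arabic*)]
\item $e_s$ and $c_{s+1}$ vanish on $F_{j-1}$;
\item the cocycles they induce on $G_j$ satisfy $[e_s]\in\Phi_{G_j}([c_{s+1}])$.
\end{enumerate}
(The cochain $c_{s+1}$ is a cocycle on $F_j$, because $e_{s+1}$ vanishes there.)

For a complex $E$ and $\lambda\in[E,\Sigma^lJ]^p$, let
$D^l_{[a,b]}(E,\lambda)\subseteq[E,J]^q$ be the set of classes $[e_0]$ arising
from a staircase $S$ of type $[a,b]$, a homotopy equivalence $S\simeq E$, and a
defining system with $[c_l]=\lambda$. For $X$ as in \eqref{eq:X}, put
\[
L(X)=\bigl\{\psi\colon\Sigma^kX_1\to X_{m+1}\bigm|
[\Sigma^{-k}\psi]\in D^k_{[1,m]}(X^{[1,m]},f_m)\bigr\}.
\]
\end{definition}

We will show that $L(X)$ obeys both of the recursions written out in
Definition~\ref{def:brackets}. The first task is to compare an outermost step
with an $n$-angle.

\begin{lemma}\label{lem:lift}
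Let $E$ be as in Definition~\ref{def:reduction}, and let $(Y,w)$ be any $n$-angle
with first morphism $\partial_E^a$. Let $g\colon G\to E$ be a chain map with
$G\in\K^{[a,a+d+1]}$ and $\Cone(g)\in\K^{\geq a+1}$. Then there is
$\alpha\colon Y\to G$ such that $g\alpha$ is homotopic to a cofiber reduction
$\varphi$. Any such $\alpha$ has $\Cone(\alpha)\in\K^{[a+1,a+d+1]}$.

If moreover $\kappa\in[E,J]^a$ and $g^*\kappa\in\Phi_G(\chi)$, then we can arrange
that $\alpha^*\chi=(\Sigma\kappa)w$.
\end{lemma}

\begin{proof}
We may assume that $\kappa$ and $\chi$ are given, by taking $J=0$ otherwise, and
that $G$ is concentrated in $[a,a+d+1]$. The morphism $(\Sigma\kappa)w$ does not
depend on the representative of $\kappa$, as $(\Sigma\partial^a)w=0$.

Choose $Q\simeq\Cone(g)$ concentrated in degrees $\geq a+1$, and let
$N=\Fib(E\to Q)$. Then $N$ agrees with $E$, and so with $Y$, in degrees
$\leq a+1$. There is an equivalence $\theta\colon N\to G$ with
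$g\theta=\mathrm{pr}+\partial h+h\partial$. Extend $(\theta^a,\theta^{a+1})$ to
$\alpha$ by Lemma~\ref{lem:extend}. Since $g\theta^a=1+h^{a+1}\partial^a$, we get
$\chi\alpha=(\Sigma\kappa)w$.

The morphism $h^{a+2}\partial_N^{a+1}$ kills $\partial^a$, so it equals
$h'\partial_Y^{a+1}$ for some $h'$. Changing $g\alpha$ by the homotopy with
components $h^{a+1}$ and $h'$ gives a chain map $\varphi$ which is the identity
in degrees $a,a+1$. Finally, $\Cone(\alpha)$ lies in $\K^{\leq a+d+1}$ because
$Y$ and $G$ do. It lies in $\K^{\geq a+1}$ by the triangle
$\Cone(\alpha)\to\Cone(\varphi)\to\Cone(g)\to\Cone(\alpha)[1]$ in $\K$.
\end{proof}

\begin{proposition}\label{prop:cofiber}
Let $E$ be as in Definition~\ref{def:reduction}. Let
$\lambda\colon E^b\to\Sigma^lJ$ be a cocycle and $\kappa\in[E,J]^q$, where
$q=b-ld-1\geq a$. Then $\kappa\in D^l_{[a,b]}(E,\lambda)$ if and only if $E$ has
a cofiber reduction such that
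\begin{enumerate}
\item $\kappa\in\iota^*D^l_{[a+1,b]}(E',\lambda)$, in case $q>a$;
\item $[(\Sigma\kappa)w\pi]\in D^{l-1}_{[a+1,b]}(E',\lambda)$, in case $q=a$
(which forces $l\geq2$).
\end{enumerate}
The $n$-angle extending $\partial_E^a$ may be prescribed.
\end{proposition}

\begin{proof}
Note that $\iota^*$ is bijective in degree $b$ and takes $\lambda$ to $\lambda$.

($\Rightarrow$) Take a staircase $S\simeq E$ with a defining system for $\kappa$.
Apply Lemma~\ref{lem:lift} to $F_a\to S\simeq E$ to get $\alpha\colon Y\to F_a$
and a reduction. In case (2), arrange that $c_1\alpha=(\Sigma\kappa)w$. The
complex $S'=\Cone(Y\to S)$ is equivalent to $E'$, compatibly with $\iota$ and
$\pi$. Filter it by $F'_a=0$ and $F'_j=\Cone(Y\to F_j)$ for $j>a$.

The projection $S'\to S/F_a$ is an isomorphism on the steps of index $j>a+1$. On
the step of index $a+1$ it is surjective with kernel $\Cone(\alpha)$. So $S'$ is
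a staircase of type $[a+1,b]$. By (D1), all cochains of the system factor through
$S/F_a$, except $e_0$ and $c_1$ in case (2). Pull them back to $S'$. Condition
(D1) is preserved, and so is (D2), by Lemma~\ref{lem:nat}(1). This settles case
(1).

In case (2) we obtain a shorter defining system, which begins with the cocycle
$(0,e_1)$. The cochain $(0,c_1)$ on $S'$ has coboundary $(c_1\alpha,-e_1)$.
Therefore $[(0,e_1)]=[(c_1\alpha,0)]=[(\Sigma\kappa)w\pi]$.

($\Leftarrow$) Take a staircase $S'\simeq E'$ with a defining system, and write
$\pi$ also for the induced chain map $S'\to Y[1]$. Define
\[
S^i=S'^{\,i}\oplus Y^i,\qquad\partial(x,y)=(\partial x,\ \partial y-\pi x).
\]
For $S'=\Cone(\varphi)$ this is the mapping cylinder of $\varphi$. So in general
$Y\to S\to S'$ is isomorphic in $\K$ to
$Y\xrightarrow{\varphi}E\xrightarrow{\iota}E'$. The preimages of the $F'_j$ make
$S$ a staircase of type $[a,b]$, with $G_a=Y$. Pull the defining system back to
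$S$. This settles case (1).

In case (2), number the given system as $e_1,c_2,\dots,c_l$, and put
$\chi=(\Sigma\kappa)w$. We have $e_1=\chi\pi-h\partial$ for a cochain $h$ on
$S'$. Then $c_1=(h,\chi)$ satisfies $-c_1\partial=(e_1,0)$. Let $e_0$ be any
cocycle on $S$ representing $\kappa$. For $s=0$, condition (D1) is empty, and
(D2) is exhibited by the identity of $Y$.
\end{proof}

\begin{proposition}\label{prop:fiber}
Let $E$ be as in Definition~\ref{def:reduction}. Let $\kappa\in[E,J]^a$ and
$\lambda\in[E,\Sigma^lJ]^p$, where $p=a+ld+1\leq b$. Then
$\kappa\in D^l_{[a,b]}(E,\lambda)$ if and only if $E$ has a fiber reduction such
that
\begin{enumerate}
\item $\rho^*\kappa\in D^l_{[a,b-1]}(E',\rho^*\lambda)$, in case $p<b$;
\item $\rho^*\kappa\in D^{l-1}_{[a,b-1]}(E',[\lambda'])$ for some cocycle
$\lambda'$ of degree $b-d$ with $\Sigma(\lambda'\nu)w=\lambda$, in case $p=b$
(which forces $l\geq2$).
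\end{enumerate}
\end{proposition}

\begin{proof}
Put $r=b-d-1$. As $r>a$, the map $\rho^*$ is bijective in degree $a$.

($\Rightarrow$) Take a staircase $S\simeq E$ with a defining system for $\kappa$,
and let $g$ be the composite $E\simeq S\to G_r$. The dual of
Lemma~\ref{lem:lift} gives $\alpha\colon G_r\to Z$ such that $\alpha g$ is
homotopic to a fiber reduction $\gamma$, and $\Fib(\alpha)\in\K^{[r,b-1]}$.

In case (2) we adjust $\alpha$. Write $\lambda=(\Sigma\beta)w$, so that
$[\beta]\in\Phi_Z(\lambda)$. Since $g^*$ is injective in degree $b$, we have
$\alpha^*\lambda=[c_l]$. By Lemma~\ref{lem:nat}(1) and (D2), both
$\alpha^*[\beta]$ and $[e_{l-1}]$ lie in $\Phi_{G_r}([c_l])$. Compute with a
complex $G\simeq G_r$ concentrated in $[r,b]$. Then
\[
[e_{l-1}]-\alpha^*[\beta]=[\Sigma^{-1}(\lambda\alpha^bu)]
=[\beta\,\Sigma^{-1}(w\alpha^bu)]
\]
for some $u\colon\Sigma G^r\to G^b$. Add the cycle $\Sigma^{-1}(w\alpha^bu)$ to
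$\alpha^r$. The corresponding change of $\gamma$ is in degree $r\leq b-2$ only,
so $\gamma$ remains a reduction. Now $\beta\alpha-e_{l-1}=h\partial$ for a cochain
$h$ on $G_r$.

In both cases, $S'=\Fib(S\to G_r\to Z)$ is equivalent to $E'$, compatibly with
$\nu$ and $\rho$, and it contains $F_{r-1}$ as a subcomplex. Put $F'_j=F_j$ for
$j<r-1$ and $F'_{r-1}=S'$. The last step $G'_{r-1}$ contains $G_{r-1}$ with
quotient $\Fib(\alpha)$. So $S'$ is a staircase of type $[a,b-1]$.

Pull the cochains back along $S'\to S$. In case (2), discard $c_l$ and replace
the pullback of $c_{l-1}$ by $(c_{l-1}-h,\beta)$. The latter has coboundary
$-e_{l-1}-h\partial+\beta\alpha=0$. Its class is sent to $[\beta]$ by $\nu^*$, so
any cocycle $\lambda'$ on $E'$ in this class satisfies
$\Sigma(\lambda'\nu)w=\lambda$. In both cases the new cochains agree with the old
ones on $F_{r-1}$. This gives all the conditions except possibly (D2) for
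$j=r-1$, which follows from Lemma~\ref{lem:nat}(2) applied to
$G_{r-1}\to G'_{r-1}$.

($\Leftarrow$) Take a staircase $S'\simeq E'$ with a defining system, and write
$\nu$ also for the induced chain map $Z[-1]\to S'$. Define
\[
S^i=Z^i\oplus S'^{\,i},\qquad\partial(z,x)=(\partial z,\ \partial x-\nu z).
\]
Dually to the previous proof, $S'\to S\to Z$ is isomorphic in $\K$ to
$E'\xrightarrow{\rho}E\xrightarrow{\gamma}Z$. Extend the filtration of $S'$ by
$F_r=S$, so that $G_r=Z$. Conditions (D1) and (D2) for $j<r$ only involve the
subcomplex $S'$. The cocycle $e_0$ needs no extension, because $S$ and $S'$ agree
in degrees $<r$.

In case (1), the cocycle $c_l$ differs by a coboundary from the restriction of a
cocycle representing $\lambda$. So it extends to such a cocycle. Extend the other
cochains by zero.

In case (2), extend all cochains by zero and put $c_l=(\lambda,0)$. Then
$e_{l-1}=(\beta,0)$ with $\beta=c_{l-1}\nu$. Both $e_{l-1}$ and $c_l$ vanish on
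$F_{r-1}=S'$. Moreover $(\Sigma\beta)w=\lambda$, which gives (D2) for $j=r$.
\end{proof}

\begin{corollary}\label{cor:L}
We have $\toda{f_m,\dots,f_1}_{\cc}=L(X)=\toda{f_m,\dots,f_1}_{\fc}$.
\end{corollary}

\begin{proof}
For $k=1$ a staircase of type $[1,m]$ has a single step, and the claim is the
homotopy invariance of $\Phi$. Let $k\geq2$ and argue by induction.

Apply case (2) of Proposition~\ref{prop:cofiber} once, and then case (1) $d-1$
times. This shows that $\psi\in L(X)$ if and only if there are cofiber reductions
$E_0\to\dots\to E_d$ and a class $\kappa'\in D^{k-1}_{[d+1,m]}(E_d,f_m)$ with
\[
\iota^*\kappa'=[(\Sigma^{1-k}\psi)w\pi].
\]
The map $\iota\colon E_1\to E_d$ is a split monomorphism in degree $d+2$. Hence
every coboundary of degree $d+1$ on $E_1$ is pulled back from one on $E_d$, and
$\kappa'$ has a representative for which the displayed equation holds between
cocycles. By induction, this is the condition defining the iterated cofiber
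bracket.

In the same way, one application of case (2) of Proposition~\ref{prop:fiber},
followed by $d-1$ applications of case (1), gives the recursion defining the
fiber-cofiber bracket.
\end{proof}

\section{The higher order Toda bracket}\label{sec:main}

It remains to compare $L(X)$ with its dual $R(X)$, which we first spell out. Let
$G\in\K^{[j,j+d+1]}$ and let $z\colon P\to G^j$ be a cycle. The dual of $\Phi_G$
assigns to $[z]$ a set $\Psi_G([z])$ of classes of cycles
$\Sigma P\to G^{j+d+1}$. If $G$ is concentrated in $[j,j+d+1]$, these are the
classes of the elements of $\toda{\partial^{j+d},\dots,\partial^j,z}$.

A morphism $\psi$ lies in $R(X)$ if there is a staircase $S\simeq X^{[2,m+1]}$ of
type $[2,m+1]$ with chains
\[
z_s\colon\Sigma^sX_1\to S^{sd+2},\qquad
b_{s+1}\colon\Sigma^{s+1}X_1\to S^{(s+1)d+3}\qquad(0\leq s<k)
\]
such that:
\begin{enumerate}[label=(R\arabic*)]
\item $z_0$ and $b_k$ are cycles representing $f_1$ and $\psi$, and
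$b_s=-\partial z_s$ for $0<s<k$;
\item $z_s$ and $b_{s+1}$ factor through $F_{sd+2}$, and
$[b_{s+1}]\in\Psi_{G_{sd+2}}([z_s])$.
\end{enumerate}
To pass from $L(X)$ to $R(X)$, we attach a contractible complex along each
intermediate cochain of a defining system. The attached objects then supply the
chains.

\begin{proposition}\label{prop:LR}
We have $L(X)\subseteq R(X)$.
\end{proposition}

\begin{proof}
Let $\psi\in L(X)$ be exhibited by a staircase $S$, an equivalence
$S\to X^{[1,m]}$, and a defining system $e_0,c_1,\dots,c_k$. Put
$J=\Sigma^{-k}X_{m+1}$, $\delta=\Sigma^{-k}\psi\colon X_1\to J$ and $j_s=sd+1$.
Let $t\colon S^1\to X_1$ be the degree $1$ component of the equivalence. Since
$F_0=0$, we may replace $e_0$ by the cohomologous cocycle $\delta t$.

\textbf{The complex.} Form $\widetilde S$ by adding the following summands to $S$:
\begin{align*}
A_0&=X_1&&\text{in degree }2,\\
A_s&=\Sigma^sJ&&\text{in degree }sd+2\quad(0<s<k),\\
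B_s&=\Sigma^sJ&&\text{in degree }sd+3\quad(0<s\leq k).
\end{align*}
The components of the differential are $\partial_S$, the maps $t\colon S\to A_0$
and $c_s\colon S\to B_s$, and, for $0<s<k$, the maps $e_s\colon S\to A_s$ and
$1\colon A_s\to B_s$. It squares to zero because $c_s\partial+e_s=0$ and $t$,
$c_k$ are cocycles.

The pairs $A_s\to B_s$ with $0<s<k$ form a contractible subcomplex. The quotient
is the fiber of $(t,c_k)\colon S\to X_1[-1]\oplus X_{m+1}[-m]$. By an equivalence
which is the identity on $A_0$ and $B_k$, it is equivalent to
\[
X_1\xrightarrow{\smat{f_1\\1}}X_2\oplus X_1\xrightarrow{\smat{f_2&0}}X_3
\xrightarrow{f_3}\cdots\xrightarrow{f_m}X_{m+1}.
\]
This complex is in turn equivalent to $X^{[2,m+1]}$, through $\smat{1&-f_1}$ in
degree $2$. Hence the chains
\[
z_0=-\inc_{A_0},\qquad z_s=-\inc_{A_s}\Sigma^s\delta\quad(0<s<k),\qquad
b_s=\inc_{B_s}\Sigma^s\delta\quad(0<s\leq k)
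\]
satisfy (R1), where $\inc$ denotes the inclusion of a summand.

\textbf{A first filtration.} By (D1), the graded objects
\[
\widetilde F_j=F_j\oplus\bigoplus_{j_s\leq j}(A_s\oplus B_{s+1})
\]
are subcomplexes, where $s$ ranges over $0,\dots,k-1$. The steps are unchanged,
except at the indices $j=j_s$. There the step
$\widetilde G_j=G_j\oplus A_s\oplus B_{s+1}$ is the fiber of the map given by the
cocycles $(e_s,c_{s+1})$ on $G_j$, or by $(t,c_1)$ if $s=0$. It is one term too
long, so we split it in two.

Replace $G_j$ by an equivalent complex $G$ concentrated in $[j,j+d+1]$. This
changes $\widetilde G_j$ by an equivalence which is the identity on
$A_s\oplus B_{s+1}$. By (D2) and Theorem~\ref{thm:FMT}, there is a diagram
\eqref{eq:ff} with $e=e_s$ and $\chi=c_{s+1}$. Let
$v\colon\Sigma^sJ\to W^{j+1}$ be the first morphism of its lower row, and let
\[
W_s=\bigl(W^{j+1}\to\cdots\to W^{j+d}\to G^{j+d+1}\to\Sigma^{s+1}J\bigr)
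\]
be the rest of that row, in degrees $[j+1,j+d+2]$. Define
$\omega_s\colon\widetilde G_j\to W_s$ as follows. On $G^{j+1},\dots,G^{j+d+1}$ it
is given by the vertical maps of \eqref{eq:ff}. On $B_{s+1}$ it is the identity.
On $A_s$ it is $-v$, or $-v\delta$ if $s=0$.

Commutativity of \eqref{eq:ff}, together with $\partial v=0$, shows that
$\omega_s$ is a chain map. It is the identity in the top two degrees, so
$\Fib(\omega_s)\in\K^{[j,j+d+1]}$. We have $\omega_sz_s=v\Sigma^s\delta$ and
$\omega_sb_{s+1}=\Sigma^{s+1}\delta$. The iterated fiber diagram with the same
lower row and with vertical maps $\Sigma^s\delta,1,\dots,1$ therefore gives
\begin{equation}\label{eq:W}
[\omega_sb_{s+1}]\in\Psi_{W_s}([\omega_sz_s]).
\end{equation}

\textbf{A second filtration.} Add the contractible complex $\Fib(1_{W_s})$ to
$\widetilde S$ as a direct summand in filtration $j_s$. Extend $\omega_s$ to it by
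the projection onto $W_s$. Now $\omega_s$ is degreewise split surjective, with
kernel $N_s\in\K^{[j_s,j_s+d+1]}$. For $0\leq j\leq m-d$, put
\[
F'_j=\begin{cases}
\ker(\widetilde F_j\to W_s)&\text{if $j=j_s$ with $0\leq s<k$},\\
\widetilde F_j&\text{otherwise,}
\end{cases}
\]
where $\widetilde F_{m-d}=\widetilde S$ and $G_{m-d}=0$.

The step $G'_j$ has the subcomplex $\widetilde F_{j-1}/F'_{j-1}$, which is $W_s$
if $j=j_s+1$ and zero otherwise. The quotient $F'_j/\widetilde F_{j-1}$ is $N_s$
if $j=j_s$ and $G_j$ otherwise. All of these lie in $\K^{[j,j+d+1]}$, so we have a
staircase of type $[1,m+1]$. The chains $z_s$ and $b_{s+1}$ factor through
$\widetilde F_{j_s}\subseteq F'_{sd+2}$. Condition (R2) now follows from
\eqref{eq:W} and the dual of Lemma~\ref{lem:nat}(1), since the inclusion
$W_s\to G'_{sd+2}$ has its cone in $\K^{\geq sd+2}$.

\textbf{The first step.} Finally, replace $F'_1$ by $0$. The new first step
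$F'_2$ lies in $\K^{\leq d+3}$. It also lies in $\K^{\geq2}$, because
$\widetilde S\simeq X^{[2,m+1]}$ and $\widetilde S/F'_2\in\K^{\geq3}$. So we get a
staircase of type $[2,m+1]$. The projection $F'_2\to G'_2$ has fiber
$N_0\in\K^{\leq d+2}$. By the dual of Lemma~\ref{lem:nat}(2), condition (R2) for
$s=0$ still holds. Thus $\psi\in R(X)$.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\C$ be a pre-$n$-angulated category, let $k\geq1$ and $m=k(n-2)+2$, and let
\[
X_1\xrightarrow{f_1}X_2\xrightarrow{f_2}\cdots\xrightarrow{f_m}X_{m+1}
\]
satisfy $f_{i+1}f_i=0$ for $1\leq i<m$. Then
\[
\toda{f_m,\dots,f_1}_{\cc}=\toda{f_m,\dots,f_1}_{\fc}
=\toda{f_m,\dots,f_1}_{\cf}=\toda{f_m,\dots,f_1}_{\ff}
\]
as subsets of $\C(\Sigma^kX_1,X_{m+1})$.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:L} and its dual, the first two sets equal $L(X)$ and the
last two equal $R(X)$. By Proposition~\ref{prop:LR} and its dual, $L(X)=R(X)$.
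\end{proof}

We call this set the \Def{Toda bracket of order $k$} and denote it by
$\toda{f_m,\dots,f_1}$. For $k\geq2$ it may be empty. The theorem includes the
statement that if one of the four constructions can be completed, then all can.

\section{Vanishing does not depend on the \texorpdfstring{$n$}{n}-angulation}
\label{sec:vanishing}

The values of the brackets determine the pre-$n$-angulation
\cite[Proposition~7.2]{FMT}. In contrast, their vanishing carries no information
about it.

\begin{theorem}\label{thm:vanishing}
For $X$ as in \eqref{eq:X}, we have $0\in\toda{f_m,\dots,f_1}$ if and only if $X$
is homotopy equivalent to a staircase of type $[1,m+1]$. In particular, for a
given $n$, this property depends only on the additive category underlying $\C$.
\end{theorem}

\begin{proof}
Take $J=0$ and $l=1$ in Proposition~\ref{prop:cofiber}(1). It then says that $E$
is equivalent to a staircase of type $[a,b]$ if and only if it has a cofiber
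reduction $E'$ which is equivalent to a staircase of type $[a+1,b]$.

Let $k=1$. A diagram exhibiting $0\in\toda{f_n,\dots,f_1}_{\cc}$ is the same as a
cofiber reduction of $X$, and the reduced complex is a staircase with one step.
This proves the claim for $k=1$.

Let $k\geq2$. The $n$-angles in the first $d$ cofiber reductions lie in degrees
$\leq2d+1<m$. So it makes no difference whether we reduce $X$ or $X^{[1,m]}$. By
induction, it suffices to show that $0\in\toda{f_m,\dots,f_1}$ if and only if
$0\in\toda{f_m,E_d}$ for some successive cofiber reductions. The ``if'' part is
immediate from the definition.

Conversely, suppose $\psi'\in\toda{f_m,E_d}$ and $\psi'\Sigma^{k-1}\iota=0$. For
$2\leq a\leq d$, the $n$-angle $Y$ of the $a$-th reduction lies in degrees
$[a,a+d+1]$. The degree $d+2$ is in the interior of this range, so
$[Y,-]^{d+2}=0$ by exactness. Hence $\iota^*$ is injective in degree $d+1$, and
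$\Sigma^{1-k}\psi'$ is a coboundary. By Corollary~\ref{cor:L}, membership in the
bracket depends only on this class. So $0\in\toda{f_m,E_d}$.
\end{proof}

\section{Examples}\label{sec:examples}

\subsection*{Free modules over \texorpdfstring{$\Z/p^3$}{Z/p3}}
Let $p$ be a prime, let $\C$ be the category of finitely generated free modules
over $R=\Z/p^3$, and let $\Sigma$ be the identity. In the spirit of \cite{BJT},
declare the $4$-angles to be the sequences isomorphic to finite direct sums of
trivial ones and of
\[
P_i=\bigl(R\xrightarrow{p^i}R\xrightarrow{p^{3-i}}R\xrightarrow{p^i}R
\xrightarrow{p^{3-i}}R\bigr),\qquad i=1,2.
\]
This is a pre-$4$-angulation. It is closed under rotation, and under summands by
the Krull--Schmidt theorem. Every morphism extends to a $4$-angle by the Smith
normal form. Axiom (N3) can be checked on summands, and follows from exactness
when one of them is trivial. A square from $P_i$ to $P_j$ is given by integers
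$a,b$ with $bp^i=p^ja+p^3h$. It is completed by $a+p^{3-j}h$ and $b-p^{3-i}h$.

\begin{example}
We compute the bracket of order $2$ of six copies of $p^2\colon R\to R$, using
iterated cofibers. By Proposition~\ref{prop:cofiber} we may fix the $4$-angles.

For the first reduction take $Y=P_2$. Then $\varphi^3=up$ with $u\equiv1\pmod p$,
and $\varphi^4=hp$ with $h$ arbitrary. In the basis $(-p,u)$, $(1,0)$ of $E_1^3$
we get
\[
E_1=\bigl(R\xrightarrow{\smat{p\\0}}R^2\xrightarrow{\smat{(1-h)p^2&hp}}R
\xrightarrow{p^2}R\xrightarrow{p^2}R\bigr),\qquad w\pi=\smat{-p^2&p}.
\]
For the second reduction take the sum of $P_1$ and a trivial $4$-angle, with
second morphism $\iota=\smat{p^2&0\\0&1}$. Then $\varphi^4=\smat{g&hp}$ with
$g\equiv1-h\pmod p$, and $\varphi^5=g'p$ with $g'=g-cp$ for an arbitrary $c$. So
\[
E_2=\bigl(R^2\xrightarrow{\smat{-p&0\\g&hp}}R^2\xrightarrow{\smat{g'p&p^2}}R
\xrightarrow{p^2}R\bigr).
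\]
There is a diagram \eqref{eq:ff} for $\toda{p^2,E_2}$ with lower row $P_1$ and
vertical maps $\smat{cp&hp}$, $\smat{g'&p}$, $p$, $1$, $1$. By
Theorem~\ref{thm:FMT}, this bracket consists of all
\[
\psi'\equiv\begin{bmatrix}(c-s)p+tg&(1+t)hp\end{bmatrix}\pmod{p^2},\qquad s,t\in R.
\]
For given $t$, the equation $\psi'\iota=\psi w\pi$ can be solved exactly when
$t(1-h)\equiv-\psi$ and $(1+t)h\equiv\psi$ modulo $p$. Adding these gives
$t\equiv-h$. Therefore
\[
\toda{p^2,p^2,p^2,p^2,p^2,p^2}=\{h(1-h)\mid h\in R\}+(p)\subseteq\Z/p^3.
\]
For odd $p$ this set has $p^2(p+1)/2$ elements, so it is not a coset of any
subgroup.
\end{example}

\subsection*{Higher Auslander algebras}
The next example uses Theorem~\ref{thm:compare} below.

\begin{example}
Let $k\geq2$ be coprime to $d$, and let $A=A^d_{k+1}$ be the higher Auslander
algebra of type $\mathbb A$, over a field. Let $\mathbb S$ be the Serre functor of
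$\T=\mathrm D^b(\operatorname{mod}A)$. Then
$\C=\add\{\mathbb S^iA[-di]\mid i\in\Z\}$ is $d$-cluster tilting and stable under
$[\pm d]$, hence also under $\mathbb S^{\pm1}$. Xing
\cite[Theorem~1.3]{Xing} constructs a projective module $P$ such that
$T=\bigoplus_{i=1}^{k+d}\mathbb S^iP$ is a tilting complex whose endomorphism
algebra has global dimension $kd$, and such that
$\U=\add\{\mathbb S^iT[-kdi]\mid i\in\Z\}$ is $kd$-cluster tilting and stable
under $[\pm kd]$. Thus $\U\subseteq\C$, where $\U$ is $m$-angulated and $\C$ is
$n$-angulated.

Choose a non-zero, non-invertible morphism $f_1$ between indecomposable summands
of $T$, and extend it to an $m$-angle $f_1,\dots,f_m$ in $\U$. Its bracket in
$\U$ contains the identity. The indeterminacy lies in the radical of the local
ring $\operatorname{End}(X_1[kd])$, because $f_1$ is not a split monomorphism and
$f_m$ is not a split epimorphism. By Theorem~\ref{thm:compare}, applied to both
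$\U$ and $\C$, the bracket of order $k$ in $\C$ is the same set. It is non-empty
and consists of isomorphisms.
\end{example}

\section{Comparison with triangulated Toda brackets}\label{sec:compare}

Let $\T$ be a triangulated category. In this section $[1]$ denotes its shift. Let
$\C\subseteq\T$ be $d$-cluster tilting with $\C[d]=\C$, and put $\Sigma=[d]$. Then
\begin{equation}\label{eq:rigid}
\T(C,C'[i])=0\qquad\text{for $C,C'\in\C$ and $d\nmid i$}.
\end{equation}
So an $m$-fold Toda bracket of morphisms of $\C$ lies in the zero group unless
$m=kd+2$ for some $k$.

A \Def{Postnikov system} for a complex $E$ concentrated in $[a,b]$ consists of
distinguished triangles
\[
T_i\xrightarrow{x_i}E^i\xrightarrow{y_i}T_{i+1}\xrightarrow{\sigma_i}T_i[1]
\qquad(a\leq i<b)
\]
with $T_b=E^b$, $x_b=1$ and $x_{i+1}y_i=\partial^i$. Let
$\sigma_{i,j}\colon T_j\to T_i[j-i]$ denote the composite of the shifted
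connecting morphisms. The $n$-angulation of $\C$ given by \cite[Theorem~1]{GKO}
can be described as follows. A pair $(Z,w)$ in degrees $[r,b]$ is an $n$-angle if
$Z$ has a Postnikov system with $T_r=0$, $y_r=1$ and $w=\sigma_{r+1,b}$.

Let $E$ be concentrated in $[1,b]$, and let $\lambda\colon E^p\to J$ be a cocycle
with $2\leq p\leq b$. Put
\[
B(E,\lambda)=\bigl\{\mu\circ y_1[p-2]\bigm|
\mu\colon T_2[p-2]\to J,\ \mu\sigma_{2,p}=\lambda x_p\bigr\},
\]
where all Postnikov systems for $E$ are allowed.

The Shipley--Sagave bracket \cite[Definition~9.1]{FMT} is defined from triangles
\[
F_j\xrightarrow{i_j}F_{j+1}\xrightarrow{q_{j+1}}X_{m-j}[j]\xrightarrow{e_j}F_j[1]
\qquad(1\leq j\leq m-2)
\]
with $q_j[1]e_j=f_{m-j}[j]$, where we may take $F_1=X_m$ and $q_1=1$. Its elements
are the composites $\mu\xi$ with $q_{m-1}\xi=f_1[m-2]$ and
$\mu i_{m-2}\cdots i_1=f_m$. Rotating triangles identifies such a filtered
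object, together with $\xi$, with a Postnikov system for $X^{[1,m]}$:
\[
F_{j+1}=T_{m-j}[j],\quad q_{j+1}=x_{m-j}[j],\quad e_j=y_{m-j}[j],\quad
i_j=(-1)^{j-1}\sigma_{m-j}[j-1],
\]
and $\xi=y_1[m-2]$. Since $\sum_{j=1}^{m-2}(j-1)=\binom{m-2}{2}$, we get
\begin{equation}\label{eq:SS}
B(X^{[1,m]},f_m)=(-1)^{\binom{m-2}{2}}\toda{f_m,\dots,f_1}_{\ShS}.
\end{equation}

\begin{theorem}\label{thm:compare}
Let $\C$ be an $(n-2)$-cluster tilting subcategory of a triangulated category
$\T$ with $\C[n-2]=\C$. For every $k\geq1$ and every complex \eqref{eq:X} in $\C$,
\[
\toda{f_m,\dots,f_1}=(-1)^{\binom{m-2}{2}}\toda{f_m,\dots,f_1}_{\ShS},
\]
where the left side is formed in $\C$ and the right side in $\T$.
\end{theorem}

The case $k=1$ is \cite[Theorem~9.3]{FMT}. For the general case we show that $B$
obeys the fiber-cofiber recursion. All complexes below have terms in $\C$.

\begin{lemma}\label{lem:short}
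Consider a Postnikov system for $E^{[i,b]}$ with $b-i<d$, and let $C\in\C$. Every
cycle $C\to E^i$ factors uniquely through $x_i$, and every morphism $T_i\to C$
factors through $x_i$. Consequently a complex with at most $d+1$ terms has a
Postnikov system, unique up to isomorphism.
\end{lemma}

\begin{proof}
The case $i=b$ is trivial. Otherwise $T_{i+1}[-1]$ is an iterated extension of the
objects $E^{i+t}[-t]$ with $1\leq t\leq b-i$. By \eqref{eq:rigid} it has no
non-zero morphisms to or from $C$. So $\T(C,x_i)$ is injective and $\T(x_i,C)$ is
surjective. Injectivity of $\T(C,x_{i+1})$ shows that $y_i$ kills every cycle
$C\to E^i$, which therefore factors through $x_i$. For the last assertion, build
the system downwards. At each stage $y_i$ exists and is unique.
\end{proof}

The next lemma says that a fiber reduction does not change the object $T_{b-d}$.
Its proof is the only place where we use the octahedral axiom in $\T$.

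\begin{lemma}\label{lem:tower}
Put $l=b-d$. Let $(Z,w)$ be an $n$-angle in degrees $[l-1,b]$, and let
$\gamma\colon E^{[l,b]}\to Z$ be a chain map which is the identity in degrees
$b-1$ and $b$. Form $E'$ in degrees $[l,b-1]$, together with $\rho$ and $\nu$, by
the formulas of Definition~\ref{def:reduction}. Then there are Postnikov systems
$(T_i)$ for $E^{[l,b]}$ and $(T'_i)$ for $E'$, and morphisms
$\rho_i\colon T'_i\to T_i$ for $l\leq i<b$, such that:
\begin{enumerate}[label=(\alph*)]
\item $x_i\rho_i=\rho x'_i$, and $\rho_i[1]\sigma'_i=\sigma_i\rho_{i+1}$ for $i<b-1$;
\item $T'_l=T_l$ and $\rho_l=1$, and $\T(\rho_i,C)$ is injective for all $i$ and
all $C\in\C$;
\item $x'_l[d]\,\sigma_{l,b}=\nu[d]\,w$, where $\nu\colon Z^{l-1}\to E'^{\,l}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Mark with bars the Postnikov system exhibiting $(Z,w)$ as an $n$-angle. Choose the
system for $E^{[l,b]}$ to have the same top triangle, so that
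$T_{b-1}=\bar T_{b-1}$. For $i=b-2,\dots,l-1$ we construct $T'_{i+1}$, a morphism
$\theta_{i+1}\colon T_{i+1}\to\bar T_{i+1}$, and a distinguished triangle
\begin{equation}\label{eq:ind}
\bar T_i\xrightarrow{\nu_i}T'_{i+1}\xrightarrow{\rho_{i+1}}T_{i+1}
\xrightarrow{\bar\sigma_i\theta_{i+1}}\bar T_i[1]
\end{equation}
with $x_{i+1}\rho_{i+1}=\rho x'_{i+1}$ and $x'_{i+1}\nu_i=\nu\bar x_i$. For
$i=b-2$, take $T'_{b-1}=Z^{b-2}$, $\theta_{b-1}=1$, and the triangle
$(\bar x_{b-2},\bar y_{b-2},\bar\sigma_{b-2})$.

Suppose \eqref{eq:ind} is given for some $i\geq l$. By Lemma~\ref{lem:short}, the
differential of $E'$ lifts uniquely to
$y'_i\colon E^i\oplus Z^{i-1}\to T'_{i+1}$. Uniqueness of lifts also shows that
$y'_i=\smat{\tilde y&-\nu_i\bar y_{i-1}}$ with $\rho_{i+1}\tilde y=y_i$. Put
$v=\smat{\tilde y&-\nu_i}\colon E^i\oplus\bar T_i\to T'_{i+1}$.

We use the octahedral axiom in the following form. Given distinguished triangles
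$(u,u',u'')$, $(v,v',v'')$ and $(vu,t',t'')$, there is a distinguished triangle
$(\xi,\eta,u'[1]v'')$ with
\[
\xi u'=t'v,\qquad t''\xi=u'',\qquad\eta t'=v',\qquad v''\eta=u[1]t''.
\]

First take $u=\smat{0\\-1}\colon\bar T_i\to E^i\oplus\bar T_i$, with $u'$ the
projection onto $E^i$. Then $vu=\nu_i$, for which we use \eqref{eq:ind}. The first
equation gives $\xi=y_i$. So we may identify the new triangle with
$(y_i,\sigma_i,-x_i[1])$. The last two equations then give a morphism $\theta_i$
and a distinguished triangle
\begin{equation}\label{eq:mid}
T_i\xrightarrow{\smat{x_i\\ \theta_i}}E^i\oplus\bar T_i\xrightarrow{v}T'_{i+1}
\xrightarrow{\sigma_i\rho_{i+1}}T_i[1],\qquad
\theta_i[1]\sigma_i=\bar\sigma_i\theta_{i+1}.
\end{equation}

Next take $u=1\oplus\bar y_{i-1}$, with $u'=\smat{0&\bar\sigma_{i-1}}$ and
$u''=-(\nu\bar x_{i-1})[1]$. Then $vu=y'_i$. Choose a distinguished triangle
$(x'_i,y'_i,\sigma'_i)$, which defines $T'_i$. Use its rotation for $vu$ and the
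rotation of \eqref{eq:mid} for $v$. Writing $\xi=\nu_{i-1}[1]$ and
$\eta=\rho_i[1]$, we obtain the triangle \eqref{eq:ind} for $i-1$, together with
\begin{equation}\label{eq:rel}
x'_i\nu_{i-1}=\nu\bar x_{i-1},\qquad
\rho_i[1]\sigma'_i=\sigma_i\rho_{i+1},\qquad
\smat{x_i\\ \theta_i}\rho_i=(1\oplus\bar y_{i-1})x'_i.
\end{equation}
This completes the induction and proves (a).

The cone $\bar T_{i-1}[1]$ of $\rho_i$ is an iterated extension of the objects
$Z^{i-1-t}[t]$ with $1\leq t\leq i-l<d$. So $\T(\rho_i,C)$ is injective by
\eqref{eq:rigid}. For $i=l$ the cone is zero, and we identify $T'_l$ with $T_l$
through $\rho_l$. This proves (b).

For $d=1$, statement (c) reads $\sigma_l=w$, which holds by our choice of the top
triangle. For $d\geq2$, we have $x'_l=\smat{x_l\\ \theta_l}$ by \eqref{eq:rel}.
Now (c) follows from $x_l[1]\sigma_l=0$ and from
$\theta_l[d]\sigma_{l,b}=\bar\sigma_{l,b}=w$, which is obtained by iterating the
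equation in \eqref{eq:mid}.
\end{proof}

\begin{proposition}\label{prop:B}
Let $E$ be concentrated in $[1,b]$ with $b\geq d+3$, and let
$\lambda\colon E^p\to J$ be a cocycle.
\begin{enumerate}
\item If $b-d<p<b$, then $B(E,\lambda)$ is the union of the sets
$B(E',\lambda\rho)$ over all fiber reductions of $E$.
\item If $p=b$, then $B(E,\lambda)$ is the union of the sets
$\Sigma B(E',\lambda')$ over all fiber reductions of $E$ and all cocycles
$\lambda'$ of degree $b-d$ with $\Sigma(\lambda'\nu)w=\lambda$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $l=b-d\geq3$. We first match up Postnikov systems. By Lemma~\ref{lem:short},
in degrees $\geq l$ we may always use the systems of Lemma~\ref{lem:tower}.

Suppose we are given a reduction and a Postnikov system for $E'$. Then
$x_ly'_{l-1}=\rho x'_ly'_{l-1}=\partial_E^{l-1}$. Since $E$ and $E'$ agree in
degrees $<l$, the triangles of index $<l$ also complete a Postnikov system for
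$E$.

Conversely, suppose we are given a Postnikov system for $E$. Choose an $n$-angle
$(Z,w)$ with $\partial_Z^{b-1}=\partial_E^{b-1}$, and use its exactness to choose
$\gamma$ in degrees $\geq l$. Let $\gamma^{l-1}$ be the $Z^{l-1}$-component of
$x'_ly_{l-1}$. The morphism $x'_ly_{l-1}$ is a cycle, it kills $\partial_E^{l-2}$,
and its composite with $\rho$ is $\partial_E^{l-1}$. Hence $\gamma$ is a fiber
reduction with $\partial_{E'}^{l-1}=x'_ly_{l-1}$. So the triangles of index $<l$
also complete a Postnikov system for $E'$.

It remains to compare the conditions on $\mu$ for two systems matched in this way.

(1) By Lemma~\ref{lem:tower}(b), the equation $\mu\sigma_{2,p}=\lambda x_p$ holds
if and only if it holds after precomposition with $\rho_p$. By (a), it then reads
$\mu\sigma'_{2,p}=\lambda\rho x'_p$.

(2) Write $\mu=\mu'[d]$. By Lemma~\ref{lem:short}, there is a cochain $\lambda'$
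with $\mu'\sigma_{2,l}=\lambda'x'_l$. Any such $\lambda'$ is a cocycle, because
$\sigma_{2,l}y_{l-1}=0$. By Lemma~\ref{lem:tower}(c),
\[
\mu\sigma_{2,b}=(\lambda'x'_l)[d]\,\sigma_{l,b}=\Sigma(\lambda'\nu)w .
\]
So $\mu\sigma_{2,b}=\lambda$ if and only if $\Sigma(\lambda'\nu)w=\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:compare}]
By \eqref{eq:SS}, we must show that
$B(X^{[1,m]},f_m)=\toda{f_m,\dots,f_1}_{\fc}$. For $k=1$ this is
\cite[Theorem~9.3]{FMT}. Let $k\geq2$. Apply Proposition~\ref{prop:B}(2) with
$b=m$, and then Proposition~\ref{prop:B}(1) with $p=m-d$ and
$b=m-1,\dots,m-d+1$. This expresses $B(X^{[1,m]},f_m)$ as the union of the sets
$\Sigma B(E_d,\lambda\rho)$ over the same data as in the definition of the
fiber-cofiber bracket. The theorem follows by induction.
\end{proof}

For triangulated categories, the following is due to Christensen and Frankland
\cite[Section~5]{CF}.

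\begin{corollary}\label{cor:pretri}
Let $\T$ be a pretriangulated category, let $m\geq3$, and let $f_1,\dots,f_m$ form
a complex in $\T$. Then $\toda{f_m,\dots,f_1}_{\ShS}$ is the $(m-2)$-fold shift of
the Shipley--Sagave bracket of the same morphisms in $\T^{\mathrm{op}}$.
\end{corollary}

\begin{proof}
Take $d=1$ and $\C=\T$. The induction in Lemma~\ref{lem:tower} then consists of
its initial case only, so the octahedral axiom is not used. The case $k=1$ of
Theorem~\ref{thm:compare} is the definition of the threefold fiber-cofiber
bracket. Hence Theorem~\ref{thm:compare} holds for both $\T$ and
$\T^{\mathrm{op}}$, with the same sign. Now apply Theorem~\ref{thm:main}.
\end{proof}

\end{document}
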